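\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{qu}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\rd}{\operatorname{rd}}

\begin{document}

\title{Zilber's Principle on the Real Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a first-order expansion of $(\R,<)$ defines a copy of the real field on an interval if and only if it defines a continuous two-parameter family of functions, any two of which agree at only finitely many points. So Zilber's principle holds on the real line with no tameness assumption and no ambient group. We also extend the trichotomy of Peterzil and Starchenko from o-minimal expansions of $(\R,<)$ to all expansions that define no dense $\omega$-order, and hence to all NIP and $\mathrm{NTP}_2$ expansions. As a corollary, the betweenness relation of every $\R^2$-plane, Desarguesian or not, defines the real field.
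\end{abstract}

\maketitle

\section{Introduction}

Zilber's principle asserts that a structure with a large enough definable family of plane curves contains a field. It fails for strongly minimal structures~\cite{Hru}, but Peterzil and Starchenko~\cite{PS} proved it for o-minimal structures as part of their trichotomy theorem. On the real line one can ask for it under no model-theoretic hypothesis at all. Hieronymi and Walsberg~\cite{HW21} began the study of which expansions of $(\R,<,+)$ define a field, and proved the principle for those that define no dense $\omega$-order. The remaining expansions include the structures that come from B\"uchi automata. Block Gorman et al.~\cite{CRF} showed that a continuous function recognized by such an automaton in a fixed integer base is locally affine on a dense open set, and drew attention to the general problem of recovering a field from non-linearity. In this paper we answer two questions:
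\begin{enumerate}
\item Does Zilber's principle hold in every expansion of $(\R,<)$?
\item Outside the o-minimal setting, can the group be constructed instead of assumed?
\end{enumerate}

\noindent Let $\sR$ be an expansion of $(\R,<)$. Definable means definable in $\sR$ with parameters. An open interval $J$ is a \textbf{field interval} if there are definable $\oplus,\otimes:J^2\to J$ with $(J,<,\oplus,\otimes)\cong(\R,<,+,\cdot)$, and $\sR$ is \textbf{field-type} if it has a field interval. A \textbf{family of curves} is a continuous function $F:A\times B\times I\to\R$, where $A,B,I$ are open intervals. Its curves are the functions $F(a,b,\cdot)$. The family is \textbf{normal} if any two curves with distinct parameters agree at only finitely many points. It is \textbf{weakly normal} if no two such curves agree on an interval.

\medskip
The basic normal family is the family of lines $ax+b$. In general a normal family need not be differentiable or satisfy any configuration theorem, so it offers no evident algebra from which to build a field. Nevertheless a field is always present.

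\begin{thmA}
An expansion of $(\R,<)$ is field-type if and only if it defines a normal family of curves. An expansion of $(\R,<,+)$ is field-type if and only if it defines a weakly normal family of curves.
\end{thmA}

\noindent Continuity in the parameters cannot be relaxed to semicontinuity. A counterexample comes from the automaton for the Hilbert curve in~\cite{CRF}; see Example~\ref{ex:hilbert}.

\medskip
A definable set is \textbf{$\omega$-orderable} if it is finite or has a definable ordering of type $\omega$. A \textbf{dense $\omega$-order} is an $\omega$-orderable subset of $\R$ that is dense in some interval, and $\sR$ is \textbf{type A} if it has none. A structure with a dense $\omega$-order defines a copy of $(\mathcal P(\N),\N,\in,+1)$ by~\cite[Theorem A]{HW18}. So every NIP or $\mathrm{NTP}_2$ expansion of $(\R,<)$ is type A.

As in~\cite{PS}, a point $a\in\R$ is \textbf{non-trivial} if for some open interval $I\ni a$ there is a definable continuous function $I^2\to\R$ that is strictly monotone in each variable. Otherwise $a$ is \textbf{trivial}. An open interval $J$ is a \textbf{group interval} if there is an increasing homeomorphism $\theta$ from $J$ onto an interval such that the relation
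\[
\theta(t')-\theta(t)=\theta(s')-\theta(s)
\]
on $J^4$ is definable. We call $\theta$ a \textbf{chart}; it need not be definable itself. A point is \textbf{linear} if it lies in a group interval $J$ such that every continuous definable function from an open box in some $J^k$ to $J$ is, when read in the chart, locally affine on a dense open set.

\begin{thmB}
Let $\sR$ be a type A expansion of $(\R,<)$ and let $a\in\R$. Then exactly one of the following holds: $a$ is trivial, $a$ is linear, or $a$ lies in a field interval.
\end{thmB}

\noindent For o-minimal $\sR$, both theorems are contained in~\cite{PS}, which also treats non-archimedean structures and describes the linear case more fully. For type A expansions of $(\R,<,+)$ they follow from~\cite[Theorem A]{HW21}, which builds on Marker, Peterzil, and Pillay~\cite{MPP}. We use that theorem once we have constructed a group. In the presence of addition and a dense $\omega$-order, \cite[Theorem E]{HW21} obtains a field from the translates of a single graph that does not repeat itself. Theorem A does not address the literal form of~\cite[Question 7.1]{CRF}, which concerns one nowhere locally affine function, because distinct translates of such a function may agree on an interval.

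\medskip
There are three steps in the proof. First, a normal family yields either a dense $\omega$-order or a definable substitute for length. With the latter, the category and monotonicity arguments of~\cite{HW18,FHW} can be run without addition. Second, when there is a dense $\omega$-order, we adapt the coding method of Hieronymi and Tychonievich~\cite{HT} to pencils of curves. The third and main step is the construction of a group at a non-trivial point. The construction in~\cite{PS} relies on o-minimality, for instance to compare germs of functions, and in a type A structure germs can oscillate. Instead we count iterates of small translations to produce coordinates, not assumed definable, in which the relevant curves are convex or concave. The group is then read off from their slopes.

\section{Preliminaries}

Intervals are bounded and have nonempty interior, and a box is a product of intervals. We write $|J|$ for the length of $J$. Lengths, category and derivatives are used from outside $\sR$. A rational interval is a closed interval with rational endpoints. A function on an interval is \textbf{nowhere constant} if it is constant on no subinterval.

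\subsection{Dense $\omega$-orders}
We call an interval \textbf{type A} if no $\omega$-orderable set is dense in a subinterval of it. Given an ordering $\prec$ of $D$, we write $D_{\preceq d}$ for $\{d'\in D:d'\preceq d\}$.

\begin{lem}\label{lem:omega}
Let $\mathcal E$ be a definable family of finite subsets of $\R$. Suppose that $\mathcal E$ is linearly ordered by inclusion, or that it is indexed by $D^k$ for an $\omega$-orderable $D$. Then $\bigcup\mathcal E$ is $\omega$-orderable.
\end{lem}
\begin{proof}
In the first case, let $x$ precede $y$ if some member contains $x$ but not $y$, or if $x$ and $y$ lie in the same members and $x<y$. This is a linear order, and any member containing $y$ contains all its predecessors. In the second case, apply the first to the unions of the members indexed by $(D_{\preceq d})^k$, for $d\in D$.
\end{proof}

\noindent In particular, the image of an $\omega$-orderable set under a definable function to $\R$ is $\omega$-orderable.

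\subsection{Group intervals}

\begin{fact}[{\cite[Theorem A]{HW21}}]\label{fact:hw}
In a type A expansion of $(\R,<,+)$ that is not field-type, every continuous definable function on an open subset of $\R^k$ is locally affine outside a nowhere dense set.
\end{fact}

\noindent Every open subinterval of a field interval is a field interval, since the real field defines an increasing bijection from any open interval onto $\R$.

\begin{lem}\label{lem:groupint}
Let $J$ be a type A group interval and $a\in J$. Then $a$ is linear or lies in a field interval.
\end{lem}
\begin{proof}
After an affine change of chart, $\theta(a)=1/2$ and $[0,1]\subseteq\theta(J)$. Let $\mathscr J$ be the structure on $[0,1)$ whose relations are the $\theta$-images of the definable subsets of the powers of $\theta^{-1}[0,1)$. It defines the order, addition modulo $1$, and the carry. Let $\mathscr S$ be the expansion of $(\R,<,+)$ by the relations of $\mathscr J$.

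Splitting a real into its integer and fractional parts interprets $\mathscr S$ in the disjoint union of $(\Z,<,+)$ and $\mathscr J$. A disjoint union induces no new structure on either summand. Hence every $\mathscr S$-definable subset of $[0,1)^k$ is a relation of $\mathscr J$. A dense $\omega$-order or a field interval of $\mathscr S$ can be shrunk and translated to a small neighborhood of $1/2$. So $\mathscr S$ is type A, and if it is field-type then $a$ lies in a field interval. Otherwise $\theta^{-1}(0,1)$ witnesses that $a$ is linear, by Fact~\ref{fact:hw}.
\end{proof}

\subsection{Families of curves}
Normality and weak normality are preserved when we restrict to a smaller box, or apply a homeomorphism to one of the variables or to the values. An affine function of $(a,b,x)$ is never weakly normal.

\begin{lem}\label{lem:sections}
Let $F$ be weakly normal. For each of its three variables, the other two can be fixed so that the resulting function is nowhere constant.
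\end{lem}
\begin{proof}
Let $J$ be a rational interval in the domain of the chosen variable. The values of the other two variables for which $F$ is constant on $J$ form a closed set. By the Baire category theorem it suffices to show that this set has empty interior. If the chosen variable is a parameter, an interior point gives two curves that agree on an interval. If it is $x$, then sending $(a,b)$ to the constant value of $F(a,b,\cdot)$ on $J$ is continuous and injective, and no nonempty open subset of $\R^2$ has such a map to $\R$.
\end{proof}

\section{Tools from tame topology}

For expansions of $(\R,<,+)$, Proposition~\ref{prop:baire} and Lemma~\ref{lem:onevar} go back to~\cite[Sections 3 and 4]{HW18} and~\cite[Theorem D]{FHW}. Addition is used there to compare lengths of intervals. We isolate what is needed in its place.

\subsection{Gauges}
Let $Y$ be a compact interval and $e\in\R$. A \textbf{gauge on $Y$ with base $e$} is a definable map $g$ from the closed subintervals of $Y$ to $(e,\infty)$ such that, for every sequence $(J_n)$,
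\[
g(J_n)\to e\quad\text{if and only if}\quad |J_n|\to0.
\]
The base can be moved to any $e'\in Y$ other than $\max Y$. To do so, replace $g(J)$ by the supremum of all $z\in Y$ with $z>e'$ such that $g([e',z'])\le g(J)$ whenever $e'<z'\le z$. We say that $Y$ is \textbf{tame} if it is type A and has a gauge.

\begin{lem}\label{lem:gauge}
Let $I$ be a compact interval and let $G:I\times[e,e']\to\R$ be continuous and definable. Suppose that $G(\cdot,e)$ is not constant, and that $G(x,\cdot)$ is not constant on $[e,s]$ for any $x\in I$ and $s\in(e,e']$. Then $Y:=G(I\times\{e\})$ has a gauge.
\end{lem}
\begin{proof}
Set
\[
g(J):=\sup\{s\in(e,e'] : G(\{x\}\times[e,s])\subseteq J\text{ for some }x\in I\}.
\]
Taking $x$ such that $G(x,e)$ is the midpoint of $J$, we see from uniform continuity that $g(J)-e$ has a positive lower bound on the intervals with $|J|\ge\delta$, for each $\delta>0$. For fixed $s$, the length of $G(\{x\}\times[e,s])$ is a positive continuous function of $x$. So $g(J)\le s$ whenever $|J|$ is less than the minimum of this function.
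\end{proof}

\noindent For the rest of this section fix a tame interval $Y$, points $e<e'$ in $Y$, and a gauge $g$ with base $e$. A \textbf{gap} of a closed set $E\subseteq Y$ is the closure of a component of $Y\setminus E$.

\begin{lem}\label{lem:sequence}
Either every nowhere dense definable subset of $Y$ is finite, or there is a definable $Z\subseteq(e,e')$ that is the range of a sequence decreasing to $e$.
\end{lem}
\begin{proof}
The closure of an infinite nowhere dense set has infinitely many gaps, and their lengths tend to $0$. Let $Z$ consist of the values below $e'$ that $g$ takes on them.
\end{proof}

\subsection{Category}

\begin{prop}\label{prop:baire}
Let $(E_s)_{e<s<e'}$ be a definable family of closed nowhere dense subsets of $Y^k$ that grows as $s$ decreases. Then $\bigcup_s E_s$ is nowhere dense.
\end{prop}
\begin{proof}
Let $k=1$. If all $E_s$ are finite, apply Lemma~\ref{lem:omega}. Otherwise take $Z$ from Lemma~\ref{lem:sequence}. Let $E'_s$ consist of the endpoints of the gaps $J$ of the sets $E_z$, where $z\in Z$, $z\ge s$ and $g(J)\ge s$. The sets $E'_s$ are finite and nested, so their union is $\omega$-orderable and hence nowhere dense. Its closure contains every $E_s$.

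For the inductive step, let $B\times J\subseteq Y^k\times Y$ be a box. By the Kuratowski--Ulam theorem, for comeager many $b\in B$ the fibers of all $E_s$ over $b$ are nowhere dense. By the case $k=1$, for each such $b$ some rational interval $J'\subseteq J$ misses all these fibers. By the Baire category theorem, a single $J'$ works for a set of $b$ that is dense in a closed box $B'\subseteq B$. The projections of the sets $E_s\cap(B'\times J')$ to $B'$ are then closed and nowhere dense. By induction some box $B''\subseteq B'$ misses all of them, and $B''\times J'$ misses every $E_s$.
\end{proof}

\subsection{Monotonicity}
In the next lemma $J$ need not be contained in $Y$.

\begin{lem}\label{lem:onevar}
A continuous definable function $h:J\to Y$ is constant or strictly monotone on some subinterval of $J$.
\end{lem}
\begin{proof}
Suppose $h$ is nowhere constant, and take $a<b$ in $J$ with $h(a)\ne h(b)$. For $y$ between $h(a)$ and $h(b)$ put $\phi(y):=\min\{x\in[a,b]:h(x)=y\}$. Then $\phi$ is strictly monotone. At each discontinuity $y$ it jumps over a closed interval $J_y$, and these intervals have disjoint interiors. By uniform continuity of $h$, for each $s>e$ only finitely many $y$ satisfy $g(h(J_y))\ge s$. So the set of discontinuities is $\omega$-orderable, hence nowhere dense. Thus $\phi$ maps some interval homeomorphically onto an interval, and $h$ is its inverse there.
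\end{proof}

\noindent We say that a function $H$ is \textbf{pure} on a box $B\times J$ if the functions $H(b,\cdot)|_J$, for $b\in B$, are all strictly increasing, all strictly decreasing, or all constant. By connectedness, a function that is pure near each point of an open box is pure on that box.

\begin{lem}\label{lem:pure}
Every continuous definable function $H$ from a box $B\times J\subseteq Y^k\times Y$ to $Y$ is pure on some smaller box.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:onevar} each $H(b,\cdot)$ is nondecreasing or nonincreasing on some rational interval. These are closed conditions on $b$. By the Baire category theorem we may assume that the box is compact and that all $H(b,\cdot)$ are monotone on $J$ in the same direction.

Let $E_s$ be the closure of the union of the segments $\{b\}\times J'$ on which $H$ is constant and for which $g(J')\ge s$. There is $\delta_s>0$ such that every point of $E_s$ lies on a segment $\{b\}\times J'$ of length at least $\delta_s$ on which $H$ is constant. If $E_s$ contains a box, then on that box each $H(b,\cdot)$ takes finitely many values and so is constant. Otherwise Proposition~\ref{prop:baire} gives a box missing all $E_s$, and there the monotonicity is strict.
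\end{proof}

\begin{prop}\label{prop:uniform}
Let $P\subseteq Y^k\times Y$ be an open box, where $k\ge0$, and let $H:(e,e')\times P\to Y$ be continuous and definable. Then there are an open box $B\times J\subseteq P$ and a sequence $z_n\downarrow e$ such that the functions $H(z_n,b,\cdot)|_J$, for $n\in\N$ and $b\in B$, are all nondecreasing or all nonincreasing.
\end{prop}
\begin{proof}
First suppose there is $Z$ as in Lemma~\ref{lem:sequence}. For $z\in Z$, the set of points of $P$ near which $H(z,\cdot)$ is not pure is nowhere dense by Lemma~\ref{lem:pure}. Apply Proposition~\ref{prop:baire} to the closures of the finite unions of these sets over $z\ge s$. We obtain an open box on which $H(z,\cdot)$ is pure for every $z\in Z$. Infinitely many $z$ give the same direction.

Now suppose all nowhere dense definable subsets of $Y$ are finite. Let $E$ be the set of points of $(e,e')\times P$ near which $H$ is not pure. It is relatively closed and nowhere dense. For comeager many $p\in P$, the set $\{z:(z,p)\in E\}$ is nowhere dense, hence finite. So there are $z_0\in(e,e')$ and a closed box $P'\subseteq P$ such that $(e,z_0]\times\{p\}$ misses $E$ for a dense set of $p\in P'$. The projections of $E\cap([s,z_0]\times P')$ to $P'$ are therefore closed and nowhere dense. By Proposition~\ref{prop:baire} there is an open box $P''\subseteq P'$ such that $(e,z_0)\times P''$ misses $E$, and $H$ is pure on this set.
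\end{proof}

\section{The case of a dense $\omega$-order}

In this section we prove a strong form of Theorem A when a dense $\omega$-order meets the range of the family. As in~\cite{HT}, we store an infinite sequence in finitely many real parameters. Each term is recorded by the position of a point relative to a pencil of curves.

\begin{thm}\label{thm:dense}
Let $F$ be a definable weakly normal family. Suppose some $\omega$-orderable set is dense in an open interval $Y$ that meets the range of $F$. Then there is an open interval $J$ such that every open subset of every $J^k$ is definable. In particular, $J$ is a field interval.
\end{thm}
\begin{proof}
Restrict $F$ to a compact box $A\times B\times I$ that it maps into $Y$, and let $D_0$ be $\omega$-orderable and dense in $Y$. By Lemma~\ref{lem:sections} there are continuous definable nowhere constant maps $h_1:A\to Y$ and $h_2:I\to Y$. For $d<d'$ in $D_0$, consider the minimal closed intervals that $h_i$ maps onto $[d,d']$. For each $i$ they have disjoint interiors, so by uniform continuity there are finitely many. As $d,d'$ vary, their endpoints form dense subsets of $A$ and $I$. By Lemma~\ref{lem:omega} there is therefore a single set $D$, with a definable ordering $\prec$ of type $\omega$, that is dense in each of $A$, $I$ and $Y$.

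By weak normality we can find interior points with $F(a_0,b_1,x_0)<y_0<F(a_0,b_2,x_0)$. These inequalities persist for all $(t,x,y)$ in an open box $A_0\times I_0\times Y_0\subseteq A\times I\times Y$ around $(a_0,x_0,y_0)$. Given $p=(x,y)\in I_0\times Y_0$ and $t\in A_0$, let $b$ be the least number between $b_1$ and $b_2$ with $F(t,b,x)=y$, and put $f_{p,t}:=F(t,b,\cdot)$. For fixed $p$, these curves pass through $p$ and no two of them agree on an interval.

\medskip
For $d\in D$, a \textbf{$d$-cell} is the product of a component of $I_0\setminus D_{\preceq d}$ and a component of $Y_0\setminus D_{\preceq d}$. Its \textbf{center} is the pair formed by the $\prec$-least elements of $D$ in the two factors. Let $q=(x,y)$ lie in a $d$-cell $Q$ with center $p$, and let $t\in D_{\preceq d}\cap A_0$. We write $\rd(d,q)=t$ if
\[
f_{p,t}(x)<y\quad\text{and}\quad f_{p,t'}(x)\notin[f_{p,t}(x),y]\ \text{ for all other }t'\in D_{\preceq d}\cap A_0 .
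\]
This defines a partial function $\rd$. For each such $Q$ and $t$, the set $\{q\in Q:\rd(d,q)=t\}$ is open. It is also nonempty. Indeed, arbitrarily near the first coordinate of $p$ there are $x$ at which the finitely many values $f_{p,t'}(x)$ are distinct, and we can take $y$ slightly above $f_{p,t}(x)$.

\medskip
Let $(t_n)_{n\in\N}$ be any sequence in $D\cap A_0$. We choose $d_n\in D\cap A_0$ with $t_n\preceq d_n$, points $r_n>d_n$ in $A_0$, and $d_n$-cells $Q_n$. For $n=0$ choose them arbitrarily. Given them for $n$, take $d^*\succeq d_n,t_{n+1}$ so large that for every $d\succeq d^*$ some $d$-cell has its closure in
\[
\{q\in Q_n:\rd(d_n,q)=t_n\}.
\]
Take $r_{n+1}\in(d_n,r_n)$ such that $(d_n,r_{n+1})$ misses $D_{\preceq d^*}$. Let $d_{n+1}$ be the $\prec$-least element of $D\cap(d_n,r_{n+1})$, and let $Q_{n+1}$ be a $d_{n+1}$-cell with closure in the displayed set.

Put $\zeta:=\sup_n d_n$ and take $q\in\bigcap_n Q_n$. Then $d_n\prec d_{n+1}$, and $d_{n+1}$ is the $\prec$-least element of $D\cap(d_n,\zeta)$. Hence
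\[
\{d_n:n\in\N\}=\{d\in D\cap[d_0,\zeta): d\text{ is $\prec$-least in }D\cap[d,\zeta)\}.
\]
So this set is definable, and so are the maps $d_n\mapsto d_{n+1}$ and $d_n\mapsto t_n=\rd(d_n,q)$.

\medskip
Fix $*\in D\cap A_0$ and an open interval $J\subseteq A_0\setminus\{*\}$. A nonempty open $W\subseteq J^k$ is the union of a sequence of open boxes whose sides have endpoints in $D\cap J$. Let $(t_n)$ list the $2k$ endpoints of each box in turn, with $*$ before each box. Then $W$ is definable from the maps above. Finally, transport the field operations to $J$ by an increasing homeomorphism $\R\to J$. Their graphs are closed in $J^3$, hence definable.
\end{proof}

\section{Proof of Theorem B}

We prove the following local version of Theorem B.

\begin{thm}\label{thm:local}
Let $a$ be a non-trivial point that lies in an open type A interval. Then $a$ lies in a group interval. Consequently $a$ is linear or lies in a field interval.
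\end{thm}

\subsection{Webs}
Let $T,X$ be open subintervals of a tame interval. A \textbf{web} on $T\times X$ is a continuous definable function $T\times X\to\R$ that is strictly increasing in one variable and strictly decreasing in the other. Its nonempty level sets are its \textbf{leaves}. Each leaf is the graph of an increasing homeomorphism between open intervals, and we identify it with this map. We define partial functions $\tau$ and $\sigma$ by
\[
\tau_{t,t'}(x)=x'\iff\sigma_{x,x'}(t)=t'\iff (t,x)\text{ and }(t',x')\text{ lie on the same leaf}.
\]
For $K=[t,t']$ we write $\tau_K$ for $\tau_{t,t'}$. The value $\tau_{t,t'}(x)$ is continuous in $(t,t',x)$ and strictly increasing in $x$ and in $t'$. It is defined when $(t,x)$ ranges over a compact set and $|t'-t|$ is small enough. We have $\tau_{t,t}=\mathrm{id}$ and $\tau_{t',t''}\circ\tau_{t,t'}=\tau_{t,t''}$ where defined. The roles of $T$ and $X$ are symmetric. Fix a web until the proof of Theorem~\ref{thm:local}.

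\medskip
Let $\gamma_i$ be the leaf through $(t,x_i)$ for $i=1,2$, and put
\[
f_{x_1,x_2,t}:=\gamma_2\circ\gamma_1^{-1}.
\]
This function sends $x_1$ to $x_2$, and more generally $\tau_{t,s}(x_1)$ to $\tau_{t,s}(x_2)$. Our first goal is to show that on a suitable box these functions depend monotonically on $t$ to the right of $x_1$. This is a one-sided form of the Reidemeister closure condition of web geometry~\cite{BB}.

\begin{defi}
Let $X_1,X_2\subseteq X$ and $T'\subseteq T$ be open intervals such that $\tau_K$ is defined on $X_1\cup X_2$ for all closed $K\subseteq T'$. We write $X_1\to X_2$ \textbf{over} $T'$ if
\begin{equation}\label{eq:arrow1}
\tau_K(x_1)=\tau_{K'}(x_1)\ \Longrightarrow\ \tau_K(x_2)\le\tau_{K'}(x_2)
\end{equation}
for all $x_1\in X_1$, $x_2\in X_2$, and closed intervals $K,K'\subseteq T'$ with $\min K\le\min K'$.
\end{defi}

\noindent It is equivalent to require, for all the same data, that
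\begin{equation}\label{eq:arrow2}
\tau_K(x_2)=\tau_{K'}(x_2)\ \Longrightarrow\ \tau_K(x_1)\ge\tau_{K'}(x_1).
\end{equation}
Indeed, a counterexample to~\eqref{eq:arrow1} becomes one to~\eqref{eq:arrow2} when we shorten $K$ from the right until equality holds at $x_2$. For the converse, shorten $K'$. The relation is preserved when any of the three intervals is shrunk.

\begin{lem}\label{lem:arrow}
Any open intervals $X_1,X_2\subseteq X$ and $T'\subseteq T$ can be shrunk so that $X_1\to X_2$ or $X_2\to X_1$ over $T'$.
\end{lem}
\begin{proof}
We may assume the three intervals are relatively compact in $X$ and $T$. Fix $e\in T$. For $z>e$ close to $e$, set
\[
H(z,x_1,x_2,t):=f_{x_1,x_2,t}(\tau_{e,z}(x_1)).
\]
Proposition~\ref{prop:uniform} gives $z_n\downarrow e$ and a smaller open box $X_1^*\times X_2^*\times T^*$ on which all $H(z_n,x_1,x_2,\cdot)$ are monotone in the same direction. Suppose they are nondecreasing. Shrink $X_i$ into $X_i^*$ and $T'$ into $T^*$ so that $\tau_K(X_i)\subseteq X_i^*$ for all $K\subseteq T'$.

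Towards a contradiction, suppose~\eqref{eq:arrow1} fails. Let $t\le t'$ be the left endpoints of $K,K'$, and set
\[
u_1:=\tau_K(x_1)=\tau_{K'}(x_1),\qquad f:=f_{x_1,x_2,t},\qquad \tilde f:=f_{x_1,x_2,t'}.
\]
Then $f(x_1)=\tilde f(x_1)$ and $f(u_1)>\tilde f(u_1)$. Let $u$ be the last point of $[x_1,u_1]$ at which $f$ and $\tilde f$ agree, and let $w:=f(u)$. Then $u\in X_1^*$ and $w\in X_2^*$. The points $s:=\sigma_{x_1,u}(t)\in K$ and $s':=\sigma_{x_1,u}(t')\in K'$ satisfy $s\le s'$. Moreover $f=f_{u,w,s}$ and $\tilde f=f_{u,w,s'}$, since the same leaves are involved. Therefore
\[
f(\tau_{e,z_n}(u))=H(z_n,u,w,s)\le H(z_n,u,w,s')=\tilde f(\tau_{e,z_n}(u)).
\]
But $\tau_{e,z_n}(u)\in(u,u_1)$ for large $n$, and $f>\tilde f$ on this interval. So $X_1\to X_2$.

In the nonincreasing case the same argument gives~\eqref{eq:arrow1} with the inequality reversed. This is~\eqref{eq:arrow2} for $X_2\to X_1$.
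\end{proof}

\subsection{Constructing coordinates}
Let $A=[a,b]$, and let $S$ be a continuous strictly increasing function on $A$ with $S(x)>x$. We denote by $N(S,A)$ the largest $k\ge0$ such that $a,S(a),\dots,S^k(a)$ all lie in $A$. If $S\le S'$ on $A$, then $N(S,A)\ge N(S',A)$. If $A$ is cut into two closed intervals $A_1,A_2$, then
\[
0\le N(S,A)-N(S,A_1)-N(S,A_2)\le1 .
\]
We want to define length by such counts as $S$ approaches the identity. The danger is that all the mass concentrates at one point, as it does for $S(x)=x+\varepsilon^x$ on $[1,2]$. We rule this out by applying Lemma~\ref{lem:arrow} in both directions.

\begin{prop}\label{prop:coord}
There are an open interval $X'\subseteq X$, an increasing homeomorphism $\xi$ from $X'$ onto an interval, and $t_0\in T$, such that for all closed intervals $A,A'\subseteq X'$
\[
\lim_{w\downarrow t_0}\frac{N(\tau_{t_0,w},A)}{N(\tau_{t_0,w},A')}=\frac{|\xi(A)|}{|\xi(A')|}.
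\]
\end{prop}
\begin{proof}
Take three open subintervals of $X$ and apply Lemma~\ref{lem:arrow} to each pair in turn. Every tournament on three vertices has a directed path through all of them. So we obtain intervals with $X_-\to X_0$ and $X_0\to X_+$ over some $T'$. Fix compact intervals $A_\pm\subseteq X_\pm$. Fix a compact interval $T_0\subseteq T'$ so short that $N(\tau_K,A_\pm)\ge1$ for all $K\subseteq T_0$. Below, $K$ and $K'$ are closed subintervals of $T_0$.

Take $x_0\in X_0$ and $y_n\downarrow x_0$, and put $S_n:=\sigma_{x_0,y_n}$. These maps converge to the identity uniformly on $T_0$, and we may assume they map $T_0$ into $T'$. For $t\in T_0$ put $\rho_{t,n}:=\tau_{t,S_n(t)}$. Every $\rho_{t,n}$ sends $x_0$ to $y_n$. So by~\eqref{eq:arrow1} and~\eqref{eq:arrow2}, for $t\le t'$,
\begin{equation}\label{eq:rho}
\rho_{t,n}\le\rho_{t',n}\text{ on }X_+\qquad\text{and}\qquad\rho_{t,n}\ge\rho_{t',n}\text{ on }X_- .
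\end{equation}
Write $k_n(K):=N(S_n,K)$ and $M(K,A):=N(\tau_K,A)$. Note that $k_n(K)\to\infty$. We claim that if $A\subseteq A_+$ and $\max K\le t\le\min K'$, then
\begin{equation}\label{eq:sandwich}
k_n(K')\,M(K',A)\le N(\rho_{t,n},A)\le(k_n(K)+1)(M(K,A)+1).
\end{equation}
Let $k=k_n(K')$ and $u=\min K'$. Then $\tau_{K'}\ge\tau_{u,S_n^k(u)}$, and the latter is a composition of $k$ maps $\rho_{s,n}$ with $s\in K'$. By~\eqref{eq:rho}, $\rho_{t,n}^k(x)\le\tau_{K'}(x)$ whenever $x$ and $\tau_{K'}(x)$ lie in $A$. Iterating gives the first inequality. Now let $k=k_n(K)$ and $u=\min K$. Then $\tau_K\le\tau_{u,S_n^{k+1}(u)}$, which is a composition of $k+1$ maps $\rho_{s,n}$ with $s\in K$. So $\tau_K(x)\le\rho_{t,n}^{k+1}(x)$ whenever $x$ and $\rho_{t,n}^{k+1}(x)$ lie in $A$. This gives the second inequality.

By the same argument, \eqref{eq:sandwich} holds for $A=A_-$ with $K$ and $K'$ interchanged. Together the two versions show that $k_n(K)/k_n(K')$ is bounded away from $0$ and $\infty$ whenever $K$ and $K'$ have disjoint interiors. Hence $k_n(K)/k_n(T_0)$ is bounded away from $0$ for each $K$.

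\medskip
Taking limits along a nonprincipal ultrafilter on $\N$, define
\[
\mu(K):=\lim\frac{k_n(K)}{k_n(T_0)}\qquad\text{and}\qquad\nu_t(A):=\lim\frac{N(\rho_{t,n},A)}{k_n(T_0)}
\]
for $t$ interior to $T_0$ and $A\subseteq A_+$. Both are additive when an interval is cut in two. Moreover $\mu(K)>0$, and $\nu_t(A)$ is nonincreasing in $t$. From~\eqref{eq:sandwich} we get
\begin{equation}\label{eq:limit}
\mu(K')\,M(K',A)\le\nu_t(A)\le\mu(K)(M(K,A)+1)\quad\text{if }\max K\le t\le\min K'.
\end{equation}
Thus $\nu_t(A)$ is finite. It is positive, because $M(K',A)\ge1$ for short $K'$. Given $\varepsilon>0$, additivity provides $K$ to the left of $t$ with $\mu(K)<\varepsilon$. All sufficiently short $A$ satisfy $M(K,A)=0$, and hence $\nu_t(A)<\varepsilon$. It follows that $\nu_t(A)=|\xi_t(A)|$ for an increasing homeomorphism $\xi_t$ from $A_+$ onto an interval.

Choose a point $t_0$ at which the monotone function $t\mapsto\nu_t(A_+)$ is continuous. By additivity and monotonicity, $t\mapsto\nu_t(A)$ is continuous at $t_0$ for every $A\subseteq A_+$. For $K=[t_0,w]$, \eqref{eq:limit} gives
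\[
\nu_w(A)-\mu(K)\le\mu(K)\,M(K,A)\le\nu_{t_0}(A).
\]
As $w\downarrow t_0$ we have $M(K,A)\to\infty$, so $\mu(K)\to0$ and $\mu(K)M(K,A)\to\nu_{t_0}(A)$. We take $X'$ to be the interior of $A_+$ and $\xi:=\xi_{t_0}$.
\end{proof}

\noindent Fix such $X'$, $\xi$ and $t_0$. By symmetry there are an open interval $T'\subseteq T$, a coordinate $\eta$ on $T'$, and $x_0\in X$, for which the same formula holds for the maps $\sigma_{x_0,z}$ as $z\downarrow x_0$. From now on convexity, derivatives and integrals refer to the coordinates $\eta$ and $\xi$. In the presence of addition, the passage from monotone increments to convexity is an idea of Laskowski and Steinhorn~\cite{LS}, also used in~\cite{HW21}.

\begin{lem}\label{lem:convex}
There is an open box in $T'\times X'$ in which the leaves are all convex or all concave.
\end{lem}
\begin{proof}
Take compact intervals $J\subseteq T'$ and $C\subseteq X'$ and a point $t_*\in J$ such that, for $c\in C$, the leaf $\gamma_c$ through $(t_*,c)$ maps $J$ into $X'$. It suffices to show that each $\gamma=\gamma_c$ is convex or concave on some rational subinterval of $J$. These are closed conditions on $c$, so one of them then holds for an interval of $c$, and the corresponding pieces of leaves cover an open box.

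For $z>x_0$ close to $x_0$ and $t\in J$, define $W(z,t)>t_0$ by
\[
\tau_{t_0,W(z,t)}(\gamma(t))=\gamma(\sigma_{x_0,z}(t)).
\]
The function $W$ is continuous and definable, and tends to $t_0$ as $z\downarrow x_0$. Proposition~\ref{prop:uniform} gives $z_n\downarrow x_0$ and a subinterval of $J$ on which all $W(z_n,\cdot)$ are, say, nondecreasing. Let $K=[t_1,t_2]$ and $K'=[t_2,t_3]$ lie in this subinterval. Put $S_n:=\sigma_{x_0,z_n}$ and $R_n:=\tau_{t_0,W(z_n,t_2)}$. Then $\gamma S_n\gamma^{-1}\le R_n$ on $\gamma(K)$, and $\gamma S_n\gamma^{-1}\ge R_n$ on $\gamma(K')$. Hence for large $n$
\[
\frac{N(R_n,\gamma(K))}{N(R_n,\gamma(K'))}\le\frac{N(S_n,K)}{N(S_n,K')}.
\]
In the limit, $|\xi(\gamma(K))|/|\eta(K)|\le|\xi(\gamma(K'))|/|\eta(K')|$. So $\gamma$ is convex on the subinterval. In the nonincreasing case it is concave.
\end{proof}

\subsection{Constructing a group}
As in~\cite{PS}, we obtain a group either by composing curves through a point or directly from the web.

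\begin{prop}\label{prop:group}
The interval $T$ contains a group interval.
\end{prop}
\begin{proof}
We work in a relatively compact open subbox of the box from Lemma~\ref{lem:convex}. Let $v(t,x)$ be the right derivative at $t$ of the leaf through $(t,x)$. This is a Borel function. It lies between the slopes of the chords of any small fixed width to the left and to the right of $t$. These slopes are positive and continuous in $(t,x)$. So $v$ is bounded between positive constants, and $v$ is continuous at each point at which the leaf is differentiable.

By Lemma~\ref{lem:arrow}, within this box there are intervals with $X_1\to X_2$ over some $T_1$. Fix $x_1\in X_1$. For $x\in X_2$ and $t\in T_1$, the right derivative of $f_{x_1,x,t}$ at $x_1$ is
\[
m_x(t):=v(t,x)/v(t,x_1).
\]
By~\eqref{eq:arrow1}, $f_{x_1,x,t}\le f_{x_1,x,t'}$ just to the right of $x_1$ when $t\le t'$. So each $m_x$ is nondecreasing.

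\medskip
First suppose that $m:=m_x$ is strictly increasing for some $x\in X_2$. For $K=[t,t']\subseteq T_1$ put
\[
\phi_K:=f_{x_1,x,t}^{-1}\circ f_{x_1,x,t'}\qquad\text{and}\qquad\ell(K):=\log m(t')-\log m(t).
\]
Then $\phi_K$ fixes $x_1$ and has right derivative $\exp\ell(K)$ there. Write $K\sqsubseteq K'$ if $\phi_K\le\phi_{K'}$ on a right neighborhood of $x_1$. This relation is definable, and
\begin{equation}\label{eq:germs}
\ell(K)<\ell(K')\ \Longrightarrow\ K\sqsubseteq K'\ \Longrightarrow\ \ell(K)\le\ell(K').
\end{equation}
Let $e$ be a point of continuity of $m$. For $s>e$ in $T_1$, let $E_s$ be the set of $t\in T_1$ such that $[e,s']\sqsubseteq K$ whenever $e<s'\le s$ and $t$ is interior to $K$. At each point of $E_s$ the bounded monotone function $\log m$ jumps by at least $\ell([e,s])>0$, so $E_s$ is finite. Since $\ell([e,s])\to0$ as $s\downarrow e$, every discontinuity of $m$ lies in some $E_s$. By Lemma~\ref{lem:omega}, $m$ is therefore continuous on an open interval $J\subseteq T_1$.

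For $K,K'\subseteq J$, \eqref{eq:germs} now shows that $\ell(K)\le\ell(K')$ if and only if $K''\sqsubseteq K'$ for all proper closed subintervals $K''$ of $K$. Hence $J$ is a group interval with chart $\log m$.

\medskip
Now suppose that no $m_x$ is strictly increasing. Then each $m_x$ is constant on a rational interval. By the Baire category theorem there are open intervals $J\subseteq T_1$ and $X_3\subseteq X_2$ and a dense $E\subseteq X_3$ such that $m_x$ has a constant value $p(x)$ on $J$ for all $x\in E$. With $q(t):=v(t,x_1)$ we have $v(t,x)=p(x)q(t)$ on $J\times E$. For $x\in X_3$ put
\[
\bar p(x):=\inf_{\delta>0}\ \sup\{p(x'):x'\in E,\ |x'-x|<\delta\}.
\]
The functions $\bar p$ and $q$ are Borel and bounded between positive constants, and $v(t,x)=\bar p(x)q(t)$ at every point of $J\times X_3$ at which $v$ is continuous. So every leaf $\gamma$ in $J\times X_3$ satisfies $\gamma'(t)=\bar p(\gamma(t))q(t)$ for all but countably many $t$. Let $P$ and $Q$ be indefinite integrals of $1/\bar p$ and $q$. Both are continuous and strictly increasing. As the leaves are increasing and Lipschitz, a change of variables gives
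\[
P(\gamma(t'))-P(\gamma(t))=Q(t')-Q(t).
\]
Fix $x\in X_3$, and shrink $J$ so that $\tau_{t,t'}(x)\in X_3$ for all $t,t'\in J$. Then $Q(t')-Q(t)=Q(s')-Q(s)$ if and only if $\tau_{t,t'}(x)=\tau_{s,s'}(x)$. Hence $J$ is a group interval with chart $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $G(x,t)$ witness that $a$ is non-trivial. By continuity, its direction of monotonicity in either variable does not depend on the other. After composing with the inverse of $G(\cdot,a)$ near $(a,a)$, we may assume $G(x,a)=x$. By Lemma~\ref{lem:gauge}, $a$ is interior to a tame interval. If $G$ is decreasing in $t$, then $(t,x)\mapsto G(x,t)$ is a web on a neighborhood $T\times X$ of $(a,a)$. Otherwise, the function sending $(t,x)$ to the solution $c$ of $G(c,t)=x$ is such a web.

Applying Proposition~\ref{prop:group} to restrictions of this web, we find points $t$ arbitrarily close to $a$ that lie in group intervals. For $t$ close enough, $x':=\tau_{t,a}(a)$ is defined. Then $\sigma_{a,x'}$ is a definable increasing homeomorphism from a neighborhood of $t$ onto a neighborhood of $a$, sending $t$ to $a$. So $a$ lies in a group interval, which we can take to be type A. Now apply Lemma~\ref{lem:groupint}.
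\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem~\ref{thm:local} one of the alternatives holds. Points of group intervals and of field intervals are non-trivial. If $a$ lies in a field interval, then every small open interval $J\ni a$ carries a definable normal family $J^3\to J$, namely the lines of its field. This family is nowhere locally affine in any chart, so $a$ is not linear.
\end{proof}

\section{Proof of Theorem A}

\begin{proof}[Proof of Theorem A]
On a field interval, $(a\otimes x)\oplus b$ is a normal family. Conversely, let $F:A\times B\times I\to\R$ be a definable weakly normal family, and suppose that $F$ is normal or that $\sR$ defines addition. By Theorem~\ref{thm:dense} we may assume that every interval in the range of $F$ is type A.

\medskip
We first find a tame interval $Y$ in the range of $F$. If addition is definable, then length is a gauge and any compact interval in the range will do. So suppose $F$ is normal. By Lemma~\ref{lem:sections} there is $(a_0,e)\in A\times B$ such that $F(a_0,e,\cdot)$ is nowhere constant. Put $G(x,s):=F(a_0,s,x)$, and for $s>e$ in $B$ let
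\[
E_s:=\{x\in I:G(x,\cdot)\text{ is constant on }[e,s]\}.
\]
These sets are nested, and they are finite by normality. So their union $E$ is $\omega$-orderable. If $E$ were somewhere dense, its image under $G(\cdot,e)$ would be a dense $\omega$-order in the range of $F$. Hence some compact interval $I_0\subseteq I$ misses $E$. By Lemma~\ref{lem:gauge}, $Y:=G(I_0\times\{e\})$ is tame.

\medskip
Shrink the box so that $F$ maps it into the interior of $Y$. By Lemmas~\ref{lem:sections} and~\ref{lem:onevar}, each of $A$, $B$ and $I$ has an open subinterval that is definably homeomorphic to a subinterval of $Y$. We may thus assume $A,B,I\subseteq Y$. Apply Lemma~\ref{lem:pure} to each variable in turn. The constant case is excluded by Lemma~\ref{lem:sections}, so we may assume that $F$ is strictly monotone in each variable.

Pick a point of the box and let $c$ be the value of $F$ there. The three one-variable restrictions of $F$ through this point are definable homeomorphisms onto neighborhoods of $c$. Using them to change variables, we may assume that $F$ is defined near $(c,c,c)$ and that $F(c,c,c)=c$. Then $F(c,\cdot,\cdot)$ shows that $c$ is non-trivial. Since $F$ is nowhere locally affine in any chart, $c$ is not linear. By Theorem~\ref{thm:local}, $c$ lies in a field interval.
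\end{proof}

\section{Applications to geometry and automata}

An \textbf{$\R^2$-plane} is a collection of closed subsets of $\R^2$, called lines, such that each line is homeomorphic to $\R$ and any two distinct points $p,q$ lie on a unique line $p\vee q$. The lines carry a topology in which joining and intersecting are continuous and the set of pairs of distinct intersecting lines is open; see~\cite[Section 31]{Salz}. We write $\wedge$ for intersection. The \textbf{betweenness relation} holds of $(p,q,r)$ if the three points lie on a line and $q$ separates $p$ from $r$ in it. The classical construction of a coordinate field needs Desargues' theorem, which may fail in such a plane. A field can be defined all the same.

\begin{cor}
The betweenness relation of any $\R^2$-plane defines, with parameters, an ordered field isomorphic to $(\R,<,+,\cdot)$ on an open segment of a line.
\end{cor}
\begin{proof}
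Fix a line $L$. Its order is definable, so the induced structure on $L$ is isomorphic to an expansion of $(\R,<)$. Take $c_0\notin L$ and distinct $a_0,b_0\in L$, and choose third points $p_1$ on $c_0\vee a_0$ and $p_2$ on $c_0\vee b_0$. For $(a,b)\in L^2$ near $(a_0,b_0)$, the point $c(a,b):=(p_1\vee a)\wedge(p_2\vee b)$ is near $c_0$ and depends continuously and injectively on $(a,b)$. Take $x_0\in L$ and a line $M\ne L$ through $x_0$ that avoids $c_0$. For $x\in L$ near $x_0$ put
\[
y(a,b,x):=(c(a,b)\vee x)\wedge M\qquad\text{and}\qquad F(a,b,x):=(c_0\vee y(a,b,x))\wedge L.
\]
Then $F$ is continuous and definable. Suppose that curves with distinct parameters $(a,b)$ and $(a',b')$ agree at $x\ne x_0$. Then they give the same point $y\ne x$, so $x$ lies on $c(a,b)\vee c(a',b')$. This line meets $L$ at most once. Hence $F$ is normal, and Theorem A applies.
\end{proof}

\noindent We now return to the setting of~\cite{CRF}. A structure is \textbf{$\omega$-automatic} if its elements can be named by infinite words so that the set of names, equality, and the basic relations are recognized by B\"uchi automata. This allows any numeration system for $\R$ in which the order is recognizable, whether or not addition is.

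\begin{fact}[{\cite{AGKP}}]\label{fact:agkp}
No infinite integral domain is $\omega$-automatic.
\end{fact}

\begin{cor}\label{cor:automatic}
An $\omega$-automatic expansion of $(\R,<)$ is not field-type, and therefore defines no normal family of curves.
\end{cor}
\begin{proof}
Suppose some formulas define an ordered field for some choice of parameters. The names of all such parameter tuples form a nonempty $\omega$-regular set, which contains an ultimately periodic word. For the parameters it names, the field is $\omega$-automatic, contrary to Fact~\ref{fact:agkp}. Now apply Theorem A.
\end{proof}

\noindent Automata also show that the continuity assumption in Theorem A is needed.

\begin{exa}\label{ex:hilbert}
Let $h:[0,1]\to[0,1]^2$ be the Hilbert curve. By~\cite[Section 2.3]{CRF}, its graph is recognized by a B\"uchi automaton when the input is written in base $4$ and the outputs in base $2$. Let $\sR$ be the expansion of $(\R,<)$ by $\{(t+2,h(t)):0\le t\le1\}$. Name the points of $[0,1]$ in base $2$ and those of $[2,3]$ in base $4$, and treat each of the three remaining components of $\R$ as a copy of $(0,1)$. This shows that $\sR$ is $\omega$-automatic, and hence not field-type. However, $\sR$ defines
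\[
F(a,b,x):=2+\min h^{-1}(a,b)\qquad\text{for }a,b,x\in(0,1).
\]
This function is lower semicontinuous, and the graphs of the functions $F(a,b,\cdot)$ are pairwise disjoint horizontal segments.
\end{exa}

\noindent Theorem A has no tameness hypothesis, while our construction of a group uses type A. We do not know whether this is necessary.

\begin{qu}
In an arbitrary expansion of $(\R,<)$, does every non-trivial point lie in a group interval?
\end{qu}

\end{document}
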